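\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, cite}
\usepackage[top = 1 in, bottom = 1 in, left = 1.2 in, right = 1.2 in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}

\begin{document}
\title{A short proof of the critical indices for the resonant Majda-Biello system with a lower order term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the initial value problem
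\[
\left\{
\begin{array}{l}
u_t+u_{xxx}=-vv_x,\\
v_t+4v_{xxx}+\beta v_x=-(uv)_x,\\
(u,v)|_{t=0}\in H^s(\R)\times H^s(\R).
\end{array}
\right.
\]
Yang, Li and Zhang proved that its critical index for analytic local well-posedness is $\frac12$ if $\beta>0$ and $\frac14$ if $\beta<0$. We give a short proof of their theorem, based on two observations.
\begin{itemize}
\item Both bilinear estimates, for both signs of $\beta$, follow from one pointwise inequality for the resonance function and its derivatives.
\item For $\beta<0$, a quadratic correction of the initial data turns the cubic term of the solution into a single integral with a positive kernel, from which ill-posedness can be read off.
\end{itemize}
\end{abstract}

\blfootnote{2020 Mathematics Subject Classification. 35Q53; 35G55.}
\blfootnote{Key words and phrases. Majda-Biello systems; Local well-posedness; Bilinear estimates; Sublevel sets; Normal forms.}

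\tableofcontents

\section{Introduction}

For the Korteweg-de Vries (KdV) equation on the line,
\[
u_t+uu_x+\alpha u_{xxx}+\beta u_x=0,\qquad \alpha\neq0,
\]
the solution map is analytic in $H^s(\R)$ when $s>-\frac34$ \cite{KPV96} and is not smooth when $s<-\frac34$ \cite{Bou97, CCT03}. The coefficient $\beta$ plays no role, since it disappears in a moving frame. In a system, a change of frame cannot remove the difference between two drift speeds, and this difference can affect the threshold.

An example is the system of Majda and Biello \cite{MB03} with an added drift,
\begin{equation}\label{MB}
\left\{
\begin{array}{rcl}
u_t+u_{xxx}&=&-vv_x,\\
v_t+\alpha v_{xxx}+\beta v_x&=&-(uv)_x,\\
(u,v)|_{t=0}&=&(u_0,v_0)\in\HH^s,
\end{array}
\right.\qquad x,t\in\R,
\end{equation}
where $\HH^s=H^s(\R)\times H^s(\R)$. We call \eqref{MB} \emph{analytically locally well-posed} (LWP) in $\HH^s$ if each ball of data admits a time $T>0$ on which solutions exist, are unique in a subspace of $C([-T,T];\HH^s)$, and depend analytically on the data. The critical index $s^*(\alpha,\beta)$ is the least number above which this holds. Of \emph{$C^k$ local well-posedness} we use only the following requirement: for some $T>0$, the solution map for small smooth data extends to a $C^k$ map from a neighborhood of $0$ in $\HH^s$ to $C([0,T];\HH^s)$.

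Oh \cite{Oh09} found that $s^*(\alpha,0)=0$ for $\alpha\in(0,4)\setminus\{1\}$. For $\alpha=4$ and $\beta=0$, Yang and Zhang \cite{YZ22} proved local well-posedness when $s\geq\frac34$, and Yang \cite{Yan25} extended these solutions globally. Yang, Li and Zhang \cite{YLZ23} showed that $\frac34$ is sharp and discovered that any nonzero drift lowers it. (See \cite{WY26} for a related effect on the torus.) Their main theorem, which we reprove here, is the following.

\begin{theorem}[{\cite[Theorem 1.1]{YLZ23}}]\label{Thm}
Let $\alpha=4$.
\begin{itemize}
\item[(a)] For $\beta>0$, the system \eqref{MB} is analytically LWP in $\HH^s$ if $s\geq\frac12$, and is not $C^2$ LWP in $\HH^s$ if $s<\frac12$.
\item[(b)] For $\beta<0$, the system \eqref{MB} is analytically LWP in $\HH^s$ if $s>\frac14$, and is not $C^3$ LWP in $\HH^s$ if $s<\frac14$.
\end{itemize}
In particular, $s^*(4,\beta)=\frac12$ for $\beta>0$ and $s^*(4,\beta)=\frac14$ for $\beta<0$.
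\end{theorem}

The proof in \cite{YLZ23} treats two bilinear estimates and two signs of $\beta$ in turn. Each time it divides the domain of integration into regions and applies integral bounds for quadratic or cubic polynomials. For the negative part of (b), it splits the third Picard iterate into eight integrals and compares their sizes. We replace these steps as follows.

\begin{itemize}
\item \emph{Well-posedness.} Let $H$ be the resonance function of three interacting waves. We freeze one frequency, differentiate $H$ in the remaining direction, and form the weight
\[
W=|H'|+|H''|^{1/2}+|H'''|^{1/3}.
\]
An $L^2$ bilinear estimate always gains the factor $W^{1/2}$, whatever the degree or the degeneracies of $H$ (Lemma \ref{Lem, CS}). No decomposition of the integrals is then needed. Everything specific to \eqref{MB} is contained in an elementary inequality in two real variables (Lemma \ref{Lem, point}).

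\item \emph{Ill-posedness.} When $\beta<0$, we test the solution map on a parabola $(u_0,v_0)=(\delta^2\phi,\delta\psi)$ rather than on a line, and choose $\phi$ to cancel the free wave in the quadratic part of $u$. The cubic part of $v$ is then one integral with a positive kernel, so there are no error terms to estimate.
\end{itemize}

Several ingredients come from earlier work. The factorization of $H$, the idea of using its size where possible and its derivative elsewhere, and the frequency scales of the counterexamples are those of \cite{YLZ23}. The function spaces and the use of the largest modulation are due to Bourgain \cite{Bou93}, and the Cauchy-Schwarz reduction to Kenig, Ponce and Vega \cite{KPV96}; see also Tao \cite{Tao01}. The frequency-restricted estimates of Correia, Oliveira and Silva \cite{COS23}, applied to the Hirota-Satsuma system by Deiga \cite{Dei26}, similarly reduce multilinear estimates to sublevel sets of $H$. The expression $\sum_r|P^{(r)}|^{1/r}$ is classical in the theory of oscillatory integrals \cite{ACK04}, and we claim no novelty for Lemma \ref{Lem, poly}. Detecting ill-posedness through Taylor coefficients goes back to Bourgain \cite{Bou97}, and our choice of $\phi$ is a normal form in the sense of Shatah \cite{Sha85}. The only results we use without proof are the standard linear estimates \eqref{linear}.

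Section \ref{Sec, bilin} proves the bilinear estimates, and Section \ref{Sec, proof} proves Theorem \ref{Thm}.

\section{Bilinear Estimates}\label{Sec, bilin}

\subsection{Preliminaries}

From now on $\alpha=4$, and $\beta\neq0$ is fixed. Implicit constants may depend on $\beta$ and on the exponents $s$ and $b$. We write $\la x\ra=1+|x|$ and normalize the Fourier transform so that $\wh{fg}=\wh f*\wh g$. The dispersion relations of $u$ and $v$ are
\[
p(\xi)=\xi^3,\qquad q(\xi)=4\xi^3-\beta\xi,
\]
and they satisfy
\begin{equation}\label{factor}
q(\xi_1)+q(\xi_2)-p(\xi_1+\xi_2)=(\xi_1+\xi_2)\big[3(\xi_1-\xi_2)^2-\beta\big].
\end{equation}

\begin{definition}
For $\omega\in\{p,q\}$ and $s,b\in\R$, let $X^\omega_{s,b}$ be the space of tempered distributions $w(x,t)$ with finite norm
\[
\|w\|_{X^\omega_{s,b}}=\big\|\la\xi\ra^s\la\tau-\omega(\xi)\ra^b\,\wh w(\xi,\tau)\big\|_{L^2(\R^2)}.
\]
\end{definition}

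\begin{proposition}\label{Prop}
Suppose that $\beta>0$ and $s\geq\frac12$, or that $\beta<0$ and $s>\frac14$. Put $\sigma=\max\{0,\frac34-s\}$, so that $0\leq\sigma<\frac12$. Then for every $b>\frac12$,
\begin{align}
\|(vw)_x\|_{X^p_{s,-\sigma}}&\ls\|v\|_{X^q_{s,b}}\|w\|_{X^q_{s,b}},\label{bil1}\\
\|(uv)_x\|_{X^q_{s,-\sigma}}&\ls\|u\|_{X^p_{s,b}}\|v\|_{X^q_{s,b}}.\label{bil2}
\end{align}
\end{proposition}

We need one fact about polynomials.

\begin{lemma}\label{Lem, poly}
Let $\rho>1$. For every real polynomial $P$ of degree at most three,
\[
\int_\R\frac{|P'|+|P''|^{1/2}+|P'''|^{1/3}}{\la P\ra^{\rho}}\,dx\leq C(\rho).
\]
\end{lemma}

\begin{proof}
We may assume that $P$ is not constant. For $n\in\mathbb Z$, the set $\{|P-n|\leq1\}$ is a union of at most three bounded intervals, since $P$ has at most three intervals of monotonicity. On such an interval $I$ of positive length,
\[
|P^{(r)}|\leq C|I|^{-r},\qquad r=1,2,3.
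\]
Indeed, for $I=[0,1]$ this is the equivalence of norms on the space of polynomials of degree at most three, applied to $P-n$, and the general case follows by an affine change of variable. Thus the numerator is $O(|I|^{-1})$ on $I$, and the integral over $I$ is $O(\la n\ra^{-\rho})$. Now sum over $n$.
\end{proof}

Both estimates in Proposition \ref{Prop} involve two waves with dispersion $q$ and one with dispersion $p$. We therefore set $\omega_1=\omega_2=q$ and $\omega_3=p$, and work on
\[
A=\big\{(\xi_l,\tau_l)_{l=1}^3:\ \xi_1+\xi_2+\xi_3=\tau_1+\tau_2+\tau_3=0\big\}.
\]
Throughout, $\{i,j,k\}=\{1,2,3\}$. The measure on $A$ is $d\xi_i\,d\tau_i\,d\xi_j\,d\tau_j$, which does not depend on the choice of $i$ and $j$. The modulations and the resonance function are
\[
L_l=\tau_l-\omega_l(\xi_l),\qquad H=\sum_{l=1}^3\omega_l(\xi_l)=-(L_1+L_2+L_3).
\]
Let $D_k=\p_{\xi_i}-\p_{\xi_j}$, with $i<j$, be the derivative along $A$ that leaves $\xi_k$ fixed, and define
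\[
W_k=|D_kH|+|D_k^2H|^{1/2}+|D_k^3H|^{1/3}.
\]

\begin{lemma}\label{Lem, CS}
For $b>\frac12$, each $k$, and all nonnegative $f_l=f_l(\xi_l,\tau_l)\in L^2(\R^2)$,
\[
\int_A\frac{W_k^{1/2}f_1f_2f_3}{\la L_i\ra^b\la L_j\ra^b}\ls\prod_{l=1}^3\|f_l\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, the left side is at most
\[
\|f_i\|_{L^2}\|f_j\|_{L^2}\bigg(\int_A\frac{f_k^2\,W_k}{\la L_i\ra^{2b}\la L_j\ra^{2b}}\bigg)^{1/2}.
\]
Use $(\xi_k,\tau_k,L_i,\xi_i)$ as coordinates on $A$; the Jacobian is $1$. When the first three are fixed, $L_j=-H-L_i-L_k$ is a polynomial $P(\xi_i)$ of degree at most three, with $|P^{(r)}|=|D_k^rH|$ for $r\geq1$. Lemma \ref{Lem, poly} gives $\int W_k\la L_j\ra^{-2b}\,d\xi_i\ls1$. The remaining integrations give $C\|f_k\|_{L^2}^2$, because $2b>1$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop}}

If the output has index $k$, the derivative and the Sobolev weights produce the multiplier
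\[
m_k=\frac{|\xi_k|\la\xi_k\ra^s}{\la\xi_i\ra^s\la\xi_j\ra^s}\leq|\xi_k|.
\]

\begin{lemma}\label{Lem, point}
Under the hypotheses of Proposition \ref{Prop}, for each $k$ and at every point of $A$,
\[
m_k^2\ls W_k+\la H\ra^{2\sigma}\min_{1\leq l\leq 3}W_l.
\]
\end{lemma}

\begin{proof}
Put $y=\xi_1-\xi_2$ and $z=\xi_3$. By \eqref{factor}, $H=z(\beta-3y^2)$. In these coordinates $D_1=-\p_y-\p_z$, $D_2=\p_y-\p_z$ and $D_3=2\p_y$, so the derivatives of $H$ are
\[
\begin{array}{c|ccc}
k&D_kH&D_k^2H&D_k^3H\\ \hline
1&3y(y+2z)-\beta&-6(2y+z)&18\\
2&3y(y-2z)-\beta&6(2y-z)&18\\
3&-12yz&-24z&0
\end{array}
\]
Hence, with the upper sign for $W_1$ and the lower sign for $W_2$,
\begin{equation}\label{W}
W_1,W_2\sim1+|y(y\pm2z)|+|2y\pm z|^{1/2},\qquad W_3\sim|yz|+|z|^{1/2}.
\end{equation}
Let $N=\max_l|\xi_l|$ and $n=\min_l|\xi_l|$.

\begin{itemize}
\item Case 1: $N\leq1$ or $n\leq N/4$.

We claim that $W_k\gs\xi_k^2$, which suffices because $m_k\leq|\xi_k|$. For $N\leq1$ this is clear from \eqref{W}. Suppose that $n\leq N/4$. Each of $y$ and $y\pm2z$ has the form $\sum a_l\xi_l$ with $1\leq|a_i-a_j|\leq3$ for $i\neq j$. Eliminating the frequency of intermediate size by means of $\sum\xi_l=0$, we see that each has modulus at least $N-3n\geq N/4$. So $W_1,W_2\gs N^2$ and $W_3\gs N|\xi_3|$.
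\end{itemize}
In the other cases all $|\xi_l|\sim N>1$, and therefore $m_k^2\sim N^{2-2s}$.
\begin{itemize}
\item Case 2: $N>1$, $n>N/4$ and $|3y^2-\beta|\geq|\beta|/2$.

Here $|H|\gs N$. Also $W_l\gs N^{1/2}$ for every $l$. This is clear for $l=3$. For $l=1,2$, either $|2y\pm z|\geq|z|/2$, or else $|z|/4<|y|<3|z|/4$ and then $|y(y\pm2z)|\geq z^2/4$. Since $s+\sigma\geq\frac34$, we obtain
\[
\la H\ra^{2\sigma}\min_lW_l\gs N^{2\sigma+\frac12}\geq N^{2-2s}.
\]

\item Case 3: $N>1$, $n>N/4$ and $|3y^2-\beta|<|\beta|/2$.

This forces $\beta>0$, so $s\geq\frac12$, and it forces $|y|\sim1$. Then \eqref{W} gives $W_k\gs|z|\sim N\geq N^{2-2s}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
Since $p$ and $q$ are odd, duality reduces \eqref{bil1} and \eqref{bil2} to the cases $k=3$ and $k=2$ of
\begin{equation}\label{dual}
\int_A\frac{m_k\,f_1f_2f_3}{\la L_i\ra^b\la L_j\ra^b\la L_k\ra^\sigma}\ls\prod_{l=1}^3\|f_l\|_{L^2},\qquad f_l\geq0.
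\end{equation}
At a given point of $A$, let $L_l$ be a modulation of largest modulus. Then $|H|\leq3|L_l|$, and $0\leq\sigma<b$ gives $\la H\ra^\sigma\la L_k\ra^{b-\sigma}\ls\la L_l\ra^b$. By Lemma \ref{Lem, point},
\[
m_k\la L_k\ra^{b-\sigma}\ls W_k^{1/2}\la L_k\ra^b+W_l^{1/2}\la L_l\ra^b.
\]
Dividing by $\la L_1\ra^b\la L_2\ra^b\la L_3\ra^b$, we find that everywhere on $A$,
\[
\frac{m_k}{\la L_i\ra^b\la L_j\ra^b\la L_k\ra^\sigma}
\ls\frac{W_1^{1/2}}{\la L_2\ra^b\la L_3\ra^b}+\frac{W_2^{1/2}}{\la L_1\ra^b\la L_3\ra^b}+\frac{W_3^{1/2}}{\la L_1\ra^b\la L_2\ra^b}.
\]
Now \eqref{dual} follows from Lemma \ref{Lem, CS}.
\end{proof}

\section{Proof of Theorem \ref{Thm}}\label{Sec, proof}

\subsection{Well-posedness}\label{Subsec, wp}

Let $s$ and $\sigma$ be as in Proposition \ref{Prop}. Fix $b\in(\frac12,1-\sigma)$ and put $\theta=1-\sigma-b>0$. Let $S_\omega(t)$ be the Fourier multiplier with symbol $e^{it\omega(\xi)}$, and let $X^\omega_{s,b}(T)$ be the space of restrictions to $|t|\leq T$, with the quotient norm. For $0\leq\sigma<\frac12<b<1-\sigma$ and $0<T\leq1$, this space embeds in $C([-T,T];H^s)$, and
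\begin{equation}\label{linear}
\begin{aligned}
\|S_\omega(t)f\|_{X^\omega_{s,b}(T)}&\ls\|f\|_{H^s},\\
\Big\|\int_0^tS_\omega(t-t')F(t')\,dt'\Big\|_{X^\omega_{s,b}(T)}&\ls T^{\theta}\|F\|_{X^\omega_{s,-\sigma}};
\end{aligned}
\end{equation}
see \cite[Lemma 2.1]{GTV97} and \cite[Section 2.6]{Tao06}. The integral form of \eqref{MB} is
\begin{equation}\label{Duh}
\left\{
\begin{aligned}
u(t)&=S_p(t)u_0-\frac12\int_0^tS_p(t-t')\,\p_x(v^2)(t')\,dt',\\
v(t)&=S_q(t)v_0-\int_0^tS_q(t-t')\,\p_x(uv)(t')\,dt'.
\end{aligned}
\right.
\end{equation}
Write it as $U=\mathcal LU_0+\mathcal B(U,U)$ for $U=(u,v)$ in $Z_T=X^p_{s,b}(T)\times X^q_{s,b}(T)$. By \eqref{linear} and Proposition \ref{Prop}, the linear map $\mathcal L:\HH^s\to Z_T$ has norm at most $C$, and the bilinear map $\mathcal B:Z_T\times Z_T\to Z_T$ has norm at most $CT^\theta$.

Given $R>0$, choose $T\leq1$ with $8C^2RT^\theta\leq1$. For $\|U_0\|_{\HH^s}<R$, the map $U\mapsto\mathcal LU_0+\mathcal B(U,U)$ is a contraction of the closed ball of radius $2CR$ in $Z_T$. Its iterates starting from $0$ are polynomials in $U_0$ and converge uniformly, for complex as well as real data. Hence the solution depends analytically on $U_0$, and it is real if $U_0$ is. Any two solutions $U,\tilde U\in Z_T$ with the same data satisfy, for $T'\leq T$,
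\[
\|U-\tilde U\|_{Z_{T'}}\leq C(T')^\theta\big(\|U\|_{Z_T}+\|\tilde U\|_{Z_T}\big)\|U-\tilde U\|_{Z_{T'}}.
\]
They therefore agree for small $T'$, and on $[-T,T]$ by repetition. This proves the positive statements in (a) and (b).

\subsection{Taylor coefficients of the solution map}

Let $s<\frac12$. Take data $(u_0,v_0)=(\delta^2\phi,\delta\psi)$, where $\wh\phi$ and $\wh\psi$ are bounded, compactly supported, real and even. In particular, the data are smooth and real. By Section \ref{Subsec, wp}, the solution is analytic in $\delta$ near $0$ with values in $C([0,T];\HH^1)$, for some $T>0$ independent of $\phi$ and $\psi$. Comparing powers of $\delta$ in \eqref{Duh} gives
\[
u=\delta^2u_2+O(\delta^3),\qquad v=\delta v_1+\delta^3v_3+O(\delta^4),
\]
where $v_1=S_q(t)\psi$ and
\begin{align}
\wh{u_2}(\xi,t)&=e^{it\xi^3}\bigg[\wh\phi(\xi)-\frac{i\xi}2\int_0^t\!\int_{\eta_1+\eta_2=\xi}e^{it'G}\,\wh\psi(\eta_1)\wh\psi(\eta_2)\,d\eta_1\,dt'\bigg],\label{u2}\\
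v_3(t)&=-\int_0^tS_q(t-t')\,\p_x(u_2v_1)(t')\,dt'.\label{v3}
\end{align}
Here hats denote Fourier transforms in $x$, and $G=\xi\,[3(\eta_1-\eta_2)^2-\beta]$ by \eqref{factor}.

Suppose that \eqref{MB} is $C^k$ LWP in $\HH^s$, and decrease $T$ if necessary. The derivatives of the solution map at $0$ up to order $k$ are bounded multilinear maps, and $(u_0,v_0)=\delta(0,\psi)+\delta^2(\phi,0)$. So Taylor's formula gives, for $0\leq t\leq T$,
\begin{align}
\|u_2(t)\|_{H^s}&\ls\|\psi\|_{H^s}^2+\|\phi\|_{H^s}&&\text{if }k=2,\label{C2}\\
\|v_3(t)\|_{H^s}&\ls\|\psi\|_{H^s}^3+\|\phi\|_{H^s}\|\psi\|_{H^s}&&\text{if }k=3,\label{C3}
\end{align}
with constants independent of $\phi$ and $\psi$. We contradict these bounds by making the left side at least a fixed multiple of $\|\psi\|_{H^s}$ while $\phi$ and $\psi$ tend to $0$. Below, $N$ is large, all constants are independent of $N$, and
\[
J=[N-\gamma,N+\gamma]
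\]
for a small $\gamma$ depending on $N$.

\subsection{Ill-posedness in part (a)}

Let $\beta>0$ and $s<\frac12$. Put $\kappa=\sqrt{\beta/3}$ and $\gamma=N^{-1}$. Take $\phi=0$, and let $\wh\psi$ be the indicator function of the union of $\pm J$ and $\pm(J+\kappa)$. Then $\|\psi\|_{H^s}\sim N^s\gamma^{1/2}=N^{s-\frac12}$.

Let $|\xi-2N-\kappa|\leq\gamma$. The integrand in \eqref{u2} is nonzero exactly when one of $\eta_1,\eta_2$ lies in $J$ and the other in $J+\kappa$. This happens for a set of $\eta_1$ of measure at least $\gamma$. On this set $\big||\eta_1-\eta_2|-\kappa\big|\leq2\gamma$, so $|G|\ls N\gamma=1$. Hence we can fix $t\in(0,T]$, independent of $N$, such that $\cos(t'G)\geq\frac12$ there for $0\leq t'\leq t$. Taking the real part of the integral gives $|\wh{u_2}(\xi,t)|\gs tN\gamma=t$, and so
\[
\|u_2(t)\|_{H^s}\gs tN^s\gamma^{1/2}\sim t\|\psi\|_{H^s}.
\]
Now \eqref{C2} would imply $t\ls N^{s-\frac12}$, which is false for large $N$.

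\subsection{Ill-posedness in part (b)}

Let $\beta<0$ and $s<\frac14$. Put $\gamma=N^{-1/2}$, and let $\wh\psi$ be the indicator function of $J\cup(-J)$. Then $\|\psi\|_{H^s}\sim N^s\gamma^{1/2}=N^{s-\frac14}$. The kernel
\[
K(\eta_1,\eta_2)=\frac1{3(\eta_1-\eta_2)^2+|\beta|}
\]
is positive and bounded, and $GK=\xi$. Choose
\[
\wh\phi(\xi)=-\frac12\int_{\eta_1+\eta_2=\xi}K(\eta_1,\eta_2)\,\wh\psi(\eta_1)\wh\psi(\eta_2)\,d\eta_1.
\]
This function is real and even, has size $O(\gamma)$, and is supported within $2\gamma$ of $\{0,\pm2N\}$. Thus
\[
\|\phi\|_{H^s}\leq\|\phi\|_{H^{1/4}}\ls N^{1/4}\gamma^{3/2}=N^{-1/2}.
\]
In \eqref{u2} we have $i\xi\int_0^te^{it'G}\,dt'=K(e^{itG}-1)$, and $\wh\phi$ cancels the contribution of the term $-1$. What remains is
\[
\wh{u_2}(\xi,t)=-\frac12\int_{\eta_1+\eta_2=\xi}K(\eta_1,\eta_2)\,\wh{v_1}(\eta_1,t)\,\wh{v_1}(\eta_2,t)\,d\eta_1.
\]
Substituting this into \eqref{v3} yields
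\begin{equation}\label{cubic}
\wh{v_3}(\xi,t)=\frac{i\xi}2\,e^{itq(\xi)}\int_0^t\!\iint_{\eta_1+\eta_2+\eta_3=\xi}e^{it'\Omega}\,K(\eta_1,\eta_2)\prod_{l=1}^3\wh\psi(\eta_l)\,d\eta_1\,d\eta_2\,dt',
\end{equation}
where
\[
\Omega=q(\eta_1)+q(\eta_2)+q(\eta_3)-q(\xi)=-12(\eta_1+\eta_2)(\eta_2+\eta_3)(\eta_3+\eta_1).
\]

Let $\xi\in J$. On the support of the integrand, two of the $\eta_l$ lie in $J$ and one lies in $-J$. Two factors of $\Omega$ are then $O(\gamma)$ and the third is $O(N)$, so $|\Omega|\ls N\gamma^2=1$. Fix $t\in(0,T]$, independent of $N$, such that $\cos(t'\Omega)\geq\frac12$ there for $0\leq t'\leq t$. Since $K>0$, the real part of the integrand in \eqref{cubic} is nonnegative, and for a lower bound we may keep only the region $\eta_1,\eta_2\in J$, $\eta_3\in-J$. On this region $K\sim1$, and its area is
\[
(\mathbf 1_J*\mathbf 1_J*\mathbf 1_{-J})(\xi)=3\gamma^2-(\xi-N)^2\geq2\gamma^2.
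\]
Hence $|\wh{v_3}(\xi,t)|\gs tN\gamma^2=t$ on $J$, and
\[
\|v_3(t)\|_{H^s}\gs tN^s\gamma^{1/2}\sim t\|\psi\|_{H^s}.
\]
Now \eqref{C3} would imply $t\ls N^{2s-\frac12}+N^{-1/2}$, which is false for large $N$. This completes the proof of Theorem \ref{Thm}.\qed

\end{document}
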